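\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\half}{\tfrac12}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CO}{\mathit{CO}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\Diff}{\mathit{Diff}^+(S^1)}
\newcommand{\PSL}{\mathit{PSL}_2(\bR)}

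\title{Framed field theories associated to Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Seidel's construction of the Fukaya category of an exact Lefschetz fibration, and of its closed-open map, from hyperbolic isometries to arbitrary diffeomorphisms of the circle at infinity, and from discs to framed surfaces of any genus. The result is a chain level open-closed field theory, whose Lagrangians may have any number of ends. As a consequence, the closed-open map is a morphism of $E_2$-algebras.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Let $\pi:E\to B$ be an exact symplectic Lefschetz fibration over the open unit disc. In \cite{S}, Seidel constructs its Fukaya category $\cA$ and a closed-open string map
\begin{equation}\label{eq:co}
\CO:\HF^*(E,1)\longrightarrow \mathit{HH}^*(\cA,\cA).
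\end{equation}
His Riemann surfaces carry flat $\PSL$-connections, which govern the Hamiltonian terms near the circle at infinity of $B$. The surfaces are discs with at most one interior puncture, and each Lagrangian goes to infinity in a single direction.

Two extensions are proposed in \cite{S} and left open. The first is to allow all orientation-preserving diffeomorphisms of the circle, as Lagrangians with several ends require \cite[Section 1c and Remark 2.2]{S}. The difficulty there is to keep pseudo-holomorphic curves from escaping. The second is to show that \eqref{eq:co} respects Gerstenhaber structures.

Both belong to a larger picture. The category of Lefschetz thimbles is smooth and proper, but usually not Calabi--Yau. The cobordism hypothesis \cite{Lur} therefore suggests a field theory defined on framed surfaces, rather than on oriented ones. The group $\HF^*(E,\nu)$ should be attached to a circle around which the framing winds $\nu$ times. We build such a theory from Floer's equation, on the chain level and in all genera, and obtain both extensions from it.

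\subsection{Past work}
The closest precursors are \cite{S} and \cite{S4}. The latter uses $\PSL$-connections to define closed string operations on cohomology, for fibrations with closed fibres. These include the Gerstenhaber structure on $\HF^*(E,1)$, whose product is due to Abouzaid and Ganatra. Lagrangians with several ends are available in other definitions of the Fukaya category, which use stops or localization \cite{Syl,GPS}.

On the chain level, Abouzaid, Groman and Varolgunes \cite{AGV} construct genus zero closed string operations, and point out that gluing along several ends at once is a harder problem. Hirschi and Hugtenburg \cite{HH} study open-closed operations for a Lagrangian in a closed manifold. Those are theories of oriented surfaces. They do not cover $\HF^*(E,1)$, whose construction provides no BV operator \cite[Remark 5.3]{S}.

Several ideas below are borrowed. Our topological arguments descend from the Milnor--Wood inequality \cite{Woo} and its equality case \cite{Gol,Ghy}, with positivity on ideal triangulations as in \cite{FG}. Merry and Uljarevi\'c \cite{MU} used energy to confine Floer trajectories for general contact Hamiltonians; we do the same for our surfaces by Stampacchia's truncation method. Our chain model combines the Boardman--Vogt construction \cite{BV} with an allowability condition in the style of \cite{GM}. The bimodule in Section \ref{sec:co} is modelled on that of Willwacher \cite{Wil}.

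\subsection{Contents of this paper}
A \emph{surface} is a connected Riemann surface $S$, obtained from a compact one (possibly with boundary) by removing a nonempty finite set. It comes with holomorphic coordinates $s+it$ on its strip-like and cylindrical ends, each of which is an input ($s\ge0$) or an output ($s\le0$). We exclude three \emph{caps}: the plane, and the disc with a single puncture, either on the boundary or in the interior. The remaining surfaces are closed under gluing an output to an input, as long as an end is left over.

Boundary components are marked by \emph{branes}, which are exact Lagrangians with any finite number of ends (Section \ref{subsec:target}). Each end of $S$ has a \emph{weight} $\nu$, which lies in $\half+\bZ$ for a strip-like end, and in $\bZ$ for a cylindrical one. A \emph{framing} is a nowhere vanishing vector field which is positively tangent to $\partial S$, and is a positive multiple of $e^{2\pi i\nu t}\partial_s$ on each end. Let $\cM$ be the moduli space of surfaces with these decorations and a homotopy class of framings. Each end will have a finite-dimensional Floer complex, $\CF^*(L_0,L_1,\nu)$ or $\CF^*(E,\nu)$. As in \cite{S}, Floer complexes are ungraded, and coefficients are in $\bZ/2$.

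\begin{thm}\label{th:main}
There is a chain complex $\cC$ with gluing and relabelling operations, and a quasi-isomorphism $\cC\to C_*(\cM)$ compatible with them, such that $\cC$ acts on the Floer complexes. That is, for each list of inputs and outputs, the corresponding summand of $\cC$ has a chain map
\[
\Phi:\cC\longrightarrow \Hom(V_{\mathrm{in}},V_{\mathrm{out}}),
\]
where $V_{\mathrm{in}}$ and $V_{\mathrm{out}}$ are the tensor products of the Floer complexes of those ends. These maps are equivariant under relabelling. Gluing ends of two surfaces goes to composition, and gluing two ends of one surface goes to the partial trace. The trivial strips and cylinders act as the identity.
\end{thm}

\begin{thm}\label{th:co}
The branes are the objects of an $A_\infty$-category $\cA$ with morphism complexes $\CF^*(L_0,L_1,\half)$. The complex $\CF^*(E,1)$ is an $E_2$-algebra, and there is a chain map
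\[
\CO:\CF^*(E,1)\longrightarrow \mathit{CC}^*(\cA,\cA)
\]
which extends to a morphism of $E_2$-algebras. In particular, it induces a homomorphism of Gerstenhaber algebras. For suitable auxiliary choices, the restrictions of $\cA$ and $\CO$ to the Lagrangians of \cite{S} are those constructed there.
\end{thm}

The precise meaning of ``morphism of $E_2$-algebras'' is given in Proposition \ref{th:torsor}. Section \ref{sec:diff} shows that framings classify the relevant flat $\Diff$-connections, which are extremal for a Milnor--Wood inequality. Section \ref{sec:maps} solves the compactness problem. The two theorems are proved in Sections \ref{sec:tft} and \ref{sec:co}.

The omission of caps means that our structures have no chain level units. We do not treat signs or gradings, nor the question of when $\CO$ is an isomorphism. For solutions confined to a compact subset of an exact symplectic manifold, we use the standard transversality, compactness and gluing theorems, as in \cite[Sections 8--9]{Sbook}.

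\section{Diffeomorphisms of the circle}\label{sec:diff}

\subsection{Data associated to the ends}
Write $S^1=\bR/\bZ$. Let $G$ be the group of increasing diffeomorphisms of $\bR$ commuting with $x\mapsto x+1$. It is the universal cover of $\Diff$, and its Lie algebra $\fg$ consists of periodic vector fields $a(x)\partial_x$. We will often use the following fact:
\begin{equation}\label{eq:convex}
\parbox{0.85\textwidth}{$G$ is a convex set of functions. So is the subset of elements with prescribed values at finitely many points. That subset is nonempty if the values, extended periodically, are increasing.}
\end{equation}
A form $A\in\Omega^1(S,\fg)$ defines a connection on $S\times S^1$, with horizontal distribution $\ker(dx-A)$ and parallel transport in $G$. It is flat if $d_SA+A\wedge\partial_xA=0$.

A \emph{label} is a nonempty finite set $\Lambda\subset\bR$ of diameter less than $1$. For a strip-like end of weight $\nu$, with labels $\Lambda_0$ at $t=0$ and $\Lambda_1$ at $t=1$, the \emph{end data} consist of a connection $a_t\,dt$ on $[0,1]$ whose parallel transport $g$ satisfies
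\begin{equation}\label{eq:strip}
|\lambda_0-g^{-1}(\lambda_1)-\nu|<\half\qquad\text{for all }\lambda_0\in\Lambda_0,\ \lambda_1\in\Lambda_1.
\end{equation}
By \eqref{eq:convex}, such data form a weakly contractible space.

On cylindrical ends we keep Seidel's choice, so as to obtain his Floer complexes. Fix $\ell>0$. The end data consist of a connection $a_t\,dt$ on $\bR/\bZ$ with values in the M\"obius vector fields $\mathfrak{sl}_2(\bR)\subset\fg$, whose holonomy $g$ is hyperbolic with translation length $\ell$ and rotation number $\nu$, together with a lift to $\bR$ of the attracting fixed point. These data form a homogeneous space for $C^\infty(S^1,\widetilde{\mathit{PSL}}_2(\bR))$ with stabilizer $\bR$, which is again weakly contractible. The \emph{gap} of the end is the closed arc in $S^1$ on which $g(x)\ge x+\nu$ for an input, and $g(x)\le x+\nu$ for an output.

\begin{lemma}\label{th:projective}
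A hyperbolic M\"obius transformation $g$ preserves only one projective structure on $S^1$. Hence, its centralizer in $\Diff$ is $\bR$.
\end{lemma}

\begin{proof}
Two invariant structures differ by an invariant quadratic differential $q(x)\,dx^2$. Away from the repelling fixed point, $q(x)=q(g^n(x))\,(g^n)'(x)^2\to0$. So $q=0$.
\end{proof}

\subsection{Positive connections}
Let $S$ be a surface with labels on its boundary components, and with end data. Its complex structure plays no role in this section. Let $S_0$ be the compact \emph{core} obtained by removing the ends along the \emph{cuts} $s=0$. A \emph{flat connection on $S$} will mean a flat $A\in\Omega^1(S,\fg)$ which agrees with the data on the ends, and whose restriction to each boundary component vanishes at the points of its label. If $S$ has $b$ strip-like ends, set
\[
e(S)=\sum_{\text{inputs}}\nu-\sum_{\text{outputs}}\nu,\qquad \kappa(S)=\tfrac b2-\chi(S).
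\]
Both numbers are additive under gluing. We have $\kappa\ge0$, with equality only for the strip and the cylinder. By Poincar\'e--Hopf, framings exist exactly when $e=\kappa$. Their homotopy classes then form a torsor under $H^1(S_0,\partial S_0;\bZ)$.

A \emph{vertex} is a lift, to the universal cover of $S$, of a boundary component or of a cylindrical end. The vertices are cyclically ordered. Given a flat connection, trivialize the circle bundle over the universal cover by parallel transport. Each vertex $v$ then determines a closed arc $I_v\subset S^1$, namely the convex hull of its label, or its gap. Call the connection \emph{positive} if these arcs are pairwise disjoint, and their cyclic order is opposite to that of the vertices. On the cylinder, whose two gaps are complementary, every flat connection counts as positive. Write $\cP(S)$ for the space of positive connections.

\begin{lemma}\label{th:mw}
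If $S$ has a flat connection, then $|e|\le\kappa$. If the connection is positive, then $e=\kappa$. Conversely, if $e=\kappa$ and no component of $\partial S$ is a circle, every flat connection is positive.
\end{lemma}

\begin{proof}
For $\kappa=0$, parallel transport identifies the two ends, and the claims are clear. Otherwise, choose an ideal triangulation with corners at the boundary components and interior punctures, in which the strip-like ends are edges. It has $2\kappa$ triangles. Pick a point of each label. For each cylindrical end, pick a lift to $\bR$ of either fixed point of $g$, and let edges reach that end at $t=0$.

An oriented edge $c$ now has points $x,x'\in\bR$ over its endpoints, and a parallel transport $g_c$. Put
\[
\delta=x-g_c^{-1}(x'),\qquad n(c)=\half(\lfloor\delta\rfloor+\lceil\delta\rceil).
\]
The number $n(c)$ can be computed in the fibre over any point of $c$, and changes sign when $c$ is reversed. For a cut, oriented by $t$, it equals $\nu$.

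The sum of $n$ around a triangle is $o/2$. Here $o=1$ if the three points of $S^1$ at the corners are distinct and in reversed cyclic order, $o=-1$ if they are distinct and in the same order, and $o=0$ otherwise. This remains true if the boundary of the triangle also runs around a closed cut, whose $\delta$ is an integer, provided that we include the cut in the sum. Adding up gives
\begin{equation}\label{eq:euler}
e=\half\sum_{\text{triangles}}o,
\end{equation}
which proves the first two claims.

Suppose that $e=\kappa$, so that $o=1$ for all triangles and all choices of points. Let $x_v\in I_v$ be the point chosen at the vertex $v$. Any three vertices lie in a polygon made of finitely many lifted triangles. Adding those triangles one at a time shows that $v\mapsto x_v$ strictly reverses cyclic order.

If $v$ comes from a boundary interval, \eqref{eq:strip} places $I_v$ strictly between the points of the two neighbouring vertices. Hence $x_u\notin I_v$ for $u\ne v$. If $v$ comes from a cylindrical end, the cyclic order of $(x_u,g(x_u),x_v)$ fixes the direction in which $g$ moves $x_u$, and again gives $x_u\notin I_v$. Since $x_u$ can be either endpoint of $I_u$, the arcs are disjoint.
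\end{proof}

\begin{lemma}\label{th:glue}
Gluing an output to an input with the same end data preserves positivity.
\end{lemma}

\begin{proof}
Gluing on a cylinder only transports a gap, so we may ignore that case. The universal cover of the glued surface is a tree of universal covers of the pieces, joined along lifts of the seam. Each such lift determines two open arcs in $S^1$. For a strip-like seam joining vertices $v$ and $w$, they are the components of $S^1\setminus(I_v\cup I_w)$. For a cylindrical seam, they are the interiors of the two complementary gaps. By positivity, the remaining arcs $I_u$ of one adjacent piece lie in the first of these, and those of the other piece in the second. Induction over finite subtrees gives disjointness and the required order.
\end{proof}

\subsection{The space of connections}

\begin{prop}\label{th:contractible}
If $e=\kappa$, the components of $\cP(S)$ are weakly contractible, and form a torsor under $H^1(S_0,\partial S_0;\bZ)$.
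\end{prop}

\begin{proof}
Let $\cR$ be the space of isomorphism classes of positive flat circle bundles on $S$. Such a bundle is to be identified with the given one on each end, and to carry parallel subsets along $\partial S$ which extend the labels from the ends. (Along a boundary circle, it carries a parallel copy of the label.)

This structure trivializes the bundle over $\partial S_0$, up to homotopy. By \eqref{eq:euler}, applied to an arbitrary trivialization over $S_0$, the obstruction to extending the boundary trivialization is $e-\kappa=0$. Therefore $\cP(S)\to\cR$ is a principal bundle. Its group consists of the maps $S\to\Diff$ which are trivial on the ends and fix the labels along $\partial S$. The components of that group are indexed by $H^1(S_0,\partial S_0;\bZ)$, and are contractible by \eqref{eq:convex}. It remains to prove that $\cR$ is weakly contractible.

\emph{Suppose that $\partial S\neq\emptyset$.} Cut $S$ along essential arcs into a polygon $D$ with at least two sides, together with one once-punctured monogon for each interior puncture. By Lemma \ref{th:glue}, a bundle is positive if and only if its restrictions to these pieces are. Over $D$, it is trivial with some fibre $C$. So, up to diffeomorphisms of $C$, a point of $\cR$ consists of the following:
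\begin{enumerate}
\item A finite subset of $C$ for each corner of $D$, with disjoint hulls in reversed cyclic order.
\item For each side which is an end of $S$, a diffeomorphism $C\to S^1$ taking the two adjacent corner sets to prescribed sets.
\item For each pair of sides glued to each other, a diffeomorphism of $C$ matching their corner sets.
\item For each side bordering a monogon, with corner sets $Y$ and $Y'$, a diffeomorphism $k:C\to S^1$ identifying $C$ with the fibre at the cylindrical end. The hull of $Z=k(Y)$ must avoid the gap, and $k(Y')=g^{\mp1}(Z)$, with the upper sign for an input.
\end{enumerate}
In (4), take a coordinate on the complement of the gap in which $g$ is a unit translation. The condition on $Z$ is that its diameter be less than $1$, which is convex. Once $Z$ is chosen, $k$ ranges over a convex set by \eqref{eq:convex}. The same applies to (2) and (3).

To remove the ambiguity in $C$, use one end of $S$ to identify it with $S^1$. This fixes two corner sets, after choosing $Z$ if the end is cylindrical. The other corner sets then range over a convex set. We have exhibited $\cR$ as a tower of bundles with convex fibres.

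\emph{Suppose that $\partial S=\emptyset$.} For the cylinder, $\cR\cong\bR$ by Lemma \ref{th:projective}. Otherwise we use Ghys' theorem \cite{Ghy}: a smooth orientation-preserving action on $S^1$ of the fundamental group of a closed surface of genus at least two, with Euler number $\pm\chi$, is smoothly conjugate to a faithful cocompact Fuchsian action.

Attach to $S_0$ a second copy of it, carrying a hyperbolic metric with geodesic boundary circles of length $\ell$. The unit tangent bundle of that copy is flat, and its boundary holonomies are conjugate to ours. So the two flat bundles can be glued. The Euler numbers relative to parallel boundary sections add, giving $2\kappa(S)$, which is minus the Euler characteristic of the closed surface. By Ghys' theorem, our bundle has a parallel projective structure, and comes from a hyperbolic metric on $S_0$ with boundary lengths $\ell$. By Lemma \ref{th:projective}, the projective structure is the standard one on every end.

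Conversely, every such metric gives a positive bundle. Hence $\cR$ is a bundle over Teichm\"uller space with fixed boundary lengths. Its fibre consists of the identifications at the ends, each of which ranges over a copy of $\bR$.
\end{proof}

The proof also exhibits $\cP(S)$ as a Fr\'echet manifold. In particular, continuous families of positive connections can be approximated by smooth ones.

\subsection{Framings}

\begin{thm}\label{th:framings}
The space $\cP(S)$ is weakly homotopy equivalent to the set of homotopy classes of framings of $S$. The correspondence is natural under diffeomorphisms and compatible with gluing.
\end{thm}

\begin{proof}
Both sides are empty unless $e=\kappa$. Suppose first that all labels are $\{0\}$. Choose a hyperbolic metric on $S_0$ in which the cuts are geodesics, the closed ones having length $\ell$. The rest of the boundary should consist of horocycles, orthogonal to the cuts and centred outside $S_0$. These metrics form a connected space. If $\kappa=0$, we instead regard $S_0$ as a collar of width zero around a geodesic, and pull back all structures from that geodesic.

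The unit tangent bundle is flat, its parallel sections being those that point to a fixed point at infinity. Given a framing $\xi$ of unit length, trivialize this bundle by
\[
x\longmapsto e^{-2\pi ix}(-i\xi).
\]
Along $\partial S$, the section $x=0$ is the outward normal, which is parallel. Along a cut, the backward direction $-\partial_t$ is the parallel section $x=\nu t$. For a closed cut, the holonomy therefore has rotation number $\nu$ and attracting fixed point $0$. For a strip-like cut, the forward direction is $x=\nu(t-1)$, so $g^{-1}(0)=-\nu$ and \eqref{eq:strip} holds.

We obtain a flat connection $A_\xi$, for particular end data of the correct weights. It is positive because $x$ runs clockwise. Multiplying $\xi$ by a map $(S_0,\partial S_0)\to(U(1),1)$ changes $A_\xi$ by the corresponding gauge transformation. By Proposition \ref{th:contractible}, $\xi\mapsto[A_\xi]$ is therefore a bijection of torsors.

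In general, forget all but the largest point of each label. The resulting map of spaces of positive connections is equivariant, hence bijective on components. The remaining labels and end data can be deformed to those above, within a weakly contractible space. Such deformations are given by gauge transformations, which extend over $S$ by \eqref{eq:convex}. This defines the correspondence in all cases, independently of choices.

For gluing, the same deformations and Lemma \ref{th:glue} reduce us to the connections $A_\xi$. Take a metric on the glued surface in which the seam is a geodesic (of length $\ell$, if closed). Then $A_\xi$ restricts to the corresponding connections on the pieces.
\end{proof}

\section{Maps to the total space}\label{sec:maps}

\subsection{Target space geometry}\label{subsec:target}
We work in the setting of \cite[Sections 4a and 5a]{S}. Thus $E$ is an exact symplectic manifold with boundary, and $\pi$ is a proper map to the disc $B$, which carries $\omega_B=d\,\mathrm{re}(w)\wedge d\,\mathrm{im}(w)/(1-|w|^2)^2$. Outside a compact subset of $B$, the map $\pi$ is locally a symplectic product with fibre $M$. The same is true near $\partial E$, over all of $B$. This gives a compactification $\bar E\to\bar B$. Nothing is assumed about the critical points.

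Almost complex structures are compatible with the symplectic form, extend to $\bar E$, and make $\pi$ holomorphic outside a compact subset of $B$. Near $\partial E$, they are the product of the complex structure of $B$ and a fixed weakly convex structure on $M$.

Write $w=|w|e^{2\pi ix}$, and set
\[
r=\frac{\pi|w|^2}{1-|w|^2},\qquad \rho=\tfrac14\log(1+r/\pi),\qquad \theta_B=r\,dx=-d\rho\circ j.
\]
Then $d\theta_B=\omega_B$, and $1/r$ is a defining function for $\partial\bar B$. For $r\ge1$, the hyperbolic metric is commensurable with $(dr/r)^2+(r\,dx)^2$. In particular, $d\rho$ is bounded.

For $a\in\fg$, the function $r\,a(x)$ has Hamiltonian vector field $X_a=a\,\partial_x-ra'\,\partial_r$. This field extends smoothly to $\partial\bar B$, and $d\rho(X_a)$ is bounded. The associated action of $G$ is
\begin{equation}\label{eq:action}
(x,r)\longmapsto(g(x),\,r/g'(x)).
\end{equation}
These maps preserve $r\,dx$ and change $dr/r$ by a bounded multiple of $dx$. So they are bi-Lipschitz near infinity.

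Let $\cH_a$ be the space of functions $H$ on $E$ which are pulled back from $B$ near $\partial E$, and for which $H-r\,a(x)$ extends smoothly across $\bar E\setminus E$. Then
\begin{equation}\label{eq:error}
|D\pi(X_H)-X_a|=O(1/r).
\end{equation}
For $a\in\mathfrak{sl}_2(\bR)$, this space contains the Hamiltonians used in \cite{S}.

A \emph{brane} is a connected, properly embedded, exact Lagrangian $L\subset E$ disjoint from $\partial E$, together with a label $\Lambda_L$. Outside a compact set, $\pi(L)$ must lie in a finite union of disjoint arcs, which meet $\partial\bar B$ transversally at points of $\Lambda_L$ mod $1$.

\subsection{The ends}
For every triple $(L_0,L_1,\nu)$ and every integer $\nu$, fix end data $a_t\,dt$, Hamiltonians $H_t\in\cH_{a_t}$, and almost complex structures $J_t$. In the cylindrical case, we take $H_t$ as in \cite[Section 5b]{S}, which keeps the periodic orbits away from $\partial E$. From now on, $\rho$ also denotes $\rho\circ\pi$.

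\begin{lemma}\label{th:ends}
For each of these choices there are $c>0$ and $k_0$ with the following property. If $\gamma$ is a path from $L_0$ to $L_1$ (or a loop, in the cylindrical case) and $\int|\dot\gamma-X_{H_t}|^2\,dt\le c$, then $\rho<k_0$ along $\gamma$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of paths for which the integral tends to $0$ and $\max\rho\to\infty$. Since $d\rho(X_{H_t})$ is bounded, the whole paths go to infinity. Project them to $B$, and undo the flow of $X_{a_t}$. By \eqref{eq:error} and the bi-Lipschitz property, the resulting paths have hyperbolic length tending to $0$. After passing to a subsequence, both endpoints therefore converge to the same $x\in\partial\bar B$.

In the strip-like case, $x$ lies in both $\Lambda_{L_0}$ and $g^{-1}(\Lambda_{L_1})$ mod $1$, contradicting \eqref{eq:strip}. In the cylindrical case, $x$ is a fixed point of $g$. By \eqref{eq:action}, the values of $\log r$ at the endpoints then differ in the limit by $|\log g'(x)|=\ell$, which is again impossible.
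\end{proof}

In particular, chords and orbits lie in a compact set. We choose $H_t$ so that they are nondegenerate, and $J_t$ so that Floer trajectories are regular.

\subsection{Compactness}
\emph{Floer data} on a surface consist of $A\in\cP(S)$, a one-form $K$ with $K(\xi)\in\cH_{A(\xi)}$ for all $\xi\in TS$, and almost complex structures $(J_z)_{z\in S}$. On the ends, these must be the fixed data. A \emph{solution} is a map $u:S\to E$ with boundary on the given branes, converging to chords and orbits on the ends, such that
\[
(Du-X_K)^{0,1}=0.
\]
No solution meets $\partial E$. Indeed, near $\partial E$ the fibre component of $u$ is pseudo-holomorphic, so $u^{-1}(\partial E)$ is open and closed by weak convexity, as in \cite[Lemma 4.4]{S}.

\begin{prop}\label{th:compact}
Take finitely many compact families of surfaces with Floer data, and glue them according to a fixed pattern, inserting necks of arbitrary lengths. All solutions on the resulting surfaces have uniformly bounded energy, and lie in a fixed compact subset of $E$. The same holds for Floer trajectories.
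\end{prop}

\begin{proof}
Give the surfaces conformal metrics which vary in compact families on the cores, and equal $ds^2+dt^2$ on the ends and necks. All constants $C$ below are uniform.

\emph{Energy.} By Stokes' theorem \cite[Section 4b]{S}, $\int|Du-X_K|^2$ differs from a sum of actions by two terms. They are the integral of the curvature of $K$ over $S$, and the integral of $K$ over $\partial S$. Both integrands vanish on the ends and necks.

Near infinity, write $K=rA+h$, with $h$ smooth on $\bar E$. The curvature of $rA$ vanishes because $A$ is flat. The other terms are $d_Sh$, $X_A\cdot h$ and $\{h,h\}$, which are smooth on $\bar E$. So the curvature is bounded. Along an end of a brane we have $x=\lambda+O(1/r)$, and $A|_{\partial S}$ vanishes at $\lambda$. So $rA|_{\partial S}$, and with it $K|_{\partial S}$, is bounded on the brane. This gives the energy bound.

\emph{Area.} Set $\psi=\rho\circ u$ and $m(k)=\mathrm{area}\{\psi>k\}$. Take $k_0$ so large that Lemma \ref{th:ends} applies, and that the descriptions of $\pi$, $J$ and the branes near infinity hold for $\rho\ge k_0$. On the ends and necks, a slice $s=\mathrm{const}$ which meets $\{\psi>k_0\}$ carries a definite amount of energy. Hence $m(k_0)\le C$.

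For $k\ge k_0$, the function $f=\max(\psi-k,0)$ has compact support, of area at most $C$. We claim that
\begin{equation}\label{eq:sobolev}
\|f\|_{L^2(S)}+\|f\|_{L^1(S)}+\|f\|_{L^1(\partial S)}\le C\|df\|_{L^1(S)}.
\end{equation}
Our surfaces are connected and noncompact, and have uniformly bounded geometry. So a compact region of area $\alpha$ has perimeter at least $C^{-1}\min(1,\sqrt\alpha)$, not counting the part in $\partial S$. To see this, consider balls of a fixed small radius. If the region fills less than half of each ball, add up the local isoperimetric inequalities. If not, it fills exactly half of some ball. The coarea formula now bounds $\|f\|_{L^2}$. The other two terms follow from the area bound and the $L^1$ trace inequality.

\emph{A differential inequality.} On $\{\psi>k_0\}$, put
\[
v=\pi\circ u,\qquad Y=Dv-X_A,\qquad \sigma=\theta_B(Y)=r\,(dx-A).
\]
By \eqref{eq:error}, $Y^{0,1}$ is bounded. Flatness of $A$ gives
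\[
d\sigma=(dr+r\,\partial_xA)\wedge(dx-A)=Y^*\omega_B.
\]
This is a positive multiple of $|Y^{1,0}|^2-|Y^{0,1}|^2$, so $d\sigma\ge-C\,d\mathrm{vol}$. Since $d\rho$ and $d\rho(X_A)$ are bounded, we also have
\[
-d\psi\circ j=-d\rho\circ j\circ Y+O(1)=\sigma+O(1).
\]

Along $\partial S$, we have $\sigma=v^*\theta_B+O(1)$. On a component of $\partial S\cap\{\psi>k\}$, the map $v$ stays in one arc, on which $\theta_B=F(\rho)\,d\rho$ for some function $F$. So $f\,v^*\theta_B=(\psi-k)F(\psi)\,d\psi$ is the differential of a function of $\psi$, and its integral over that component vanishes. By Stokes' theorem and \eqref{eq:sobolev},
\[
\|df\|_{L^2}^2=\int_S df\wedge(-d\psi\circ j)\le\int_{\partial S}f\sigma-\int_Sf\,d\sigma+C\|df\|_{L^1}\le C\|df\|_{L^1}.
\]

\emph{Truncation.} Since $\|df\|_{L^1}^2\le m(k)\|df\|_{L^2}^2$, it follows that $\|df\|_{L^1}\le Cm(k)$. By \eqref{eq:sobolev},
\[
N(k):=\|f\|_{L^1}\le m(k)^{1/2}\|f\|_{L^2}\le Cm(k)^{3/2}.
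\]
But $N'=-m$ almost everywhere, so $(N^{1/3})'\le-C^{-1}$ as long as $N>0$. Also, $N(k_0)\le C$. Hence $N$ vanishes for $k\ge k_0+C$, which bounds $\psi$.
\end{proof}

Exactness excludes bubbling, so the usual compactness and gluing theory applies. In particular, the Floer complexes are defined. Since limits of solutions again avoid $\partial E$, the solutions in a compact family stay a positive distance from it. Regularity can therefore be achieved by perturbing $K$ on a compact subset of $\mathrm{int}(S_0)\times(E\setminus\partial E)$.

\section{The field theory}\label{sec:tft}

In higher genus, a choice of Floer data compatible with all gluings has to respect symmetries, which interferes with transversality. We avoid this by working with all Floer data at once, and restricting the chains instead.

\subsection{Spaces of data}
Let $\cD$ be the space of isomorphism classes of surfaces with Floer data, with the $C^\infty$ topology on the cores. All spaces are compactly generated, and the neighbourhoods of $\partial E$ and of infinity in Section \ref{subsec:target} are required to be uniform in compact families. Surfaces with labelled parametrized ends have no automorphisms, so $\cD$ carries a universal family.

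Gluing, by removing two ends and identifying the cuts, is defined on $\cD$ by Lemma \ref{th:glue}. Theorem \ref{th:framings} gives a map $\cD\to\cM$ compatible with gluing. It is a weak equivalence, since the choices of $K$ and $J$ form contractible spaces.

Let $\cY$ be the Boardman--Vogt construction on $\cD$. A point of $\cY$ is a finite connected graph with at least one external leg, with elements of $\cD$ at its nodes. Each edge joins an output to a matching input, and has a length $l\in[0,\infty]$. Loops and cycles are allowed. An edge of length $0$ is identified with the result of gluing along it. Graphs without edges give an inclusion $\cD\subset\cY$.

Gluing in $\cY$ is defined by adding an edge of length $\infty$. Setting all lengths to $0$ gives a homotopy equivalence $\cY\to\cD$ which is compatible with gluing.

A point of $\cY$ describes a broken surface: insert a neck of length $l$ for each finite edge, and leave the infinite edges unglued. A \emph{solution} on it consists of solutions on the components, with matching limits along the infinite edges. Its \emph{index} is the sum of their Fredholm indices, for fixed domains. Set
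\[
\cY_p=\{y\in\cY:\ \text{no solution on $y$ has index}<-p\}\quad(p\ge0),
\]
with $\cY_p=\emptyset$ for $p<0$. Put $\cD_p=\cD\cap\cY_p$. Gluing maps $\cY_p\times\cY_q$ to $\cY_{p+q}$, and self-gluing preserves $\cY_p$.

\begin{lemma}\label{th:filtration}
The subset $\cY_p$ is open, the inclusion $\cD_p\to\cY_p$ is a weak equivalence, and $H_i(\cY,\cY_p)=0$ for $i\le p$.
\end{lemma}

\begin{proof}
Fix a graph, and take a convergent sequence of decorations and lengths, carrying solutions of index $<-p$. By Proposition \ref{th:compact}, a subsequence converges to a solution on the limit, together with some Floer trajectories. The index is additive, and nonconstant trajectories have positive index. So the limiting solution has index $<-p$, which proves openness.

Given a compact family in $\cY_p$, replace each length $l$ by $l/(1+\epsilon l)$. For small $\epsilon>0$, this stays in $\cY_p$ and makes all lengths finite. Next, gradually absorb each neck into the surface at its input side. This does not change the glued surface, and ends in $\cD_p$. Both deformations fix $\cD$, which proves the second claim.

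Finally, a generic family in $\cD$ over a complex of dimension at most $p$ has no solutions of index $<-p$. Since $\cD_p$ is open, the pair $(\cD,\cD_p)$ is $p$-connected.
\end{proof}

\subsection{Counting solutions}

\begin{prop}\label{th:count}
Counting solutions of index $-p$ defines homomorphisms
\[
\Phi:H_p(\cY_p,\cY_{p-1})\longrightarrow\Hom(V_{\mathrm{in}},V_{\mathrm{out}})
\]
such that $d\,\Phi(z)+\Phi(z)\,d=\Phi(\partial z)$. They take the gluing of two classes to composition, and self-gluing to the partial trace.
\end{prop}

\begin{proof}
By Lemma \ref{th:filtration}, a class is represented by a relative cycle in $(\cD_p,\cD_{p-1})$. Regard it as a family over a finite $\Delta$-complex. Perturb it, by induction over the simplices, so that it is smooth on each simplex and the parametrized moduli space over each open simplex is regular. Small perturbations preserve the open sets $\cD_p$ and $\cD_{p-1}$.

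Solutions of index $-p$ now occur only over the interiors of $p$-simplices, where they are isolated. No Floer trajectory can split off from them, since the remaining solution would have index $<-p$. So there are finitely many, and their count defines $\Phi$.

Two representatives of the same class are joined by a generic $(p+1)$-chain in $\cD_p$, modulo a chain in $\cD_{p-1}$. Over each $(p+1)$-simplex, the solutions of index $-p$ form a one-manifold. It is compact, because no solutions of lower index exist in $\cD_p$. Its boundary lies over the $p$-dimensional faces, and faces in $\cD_{p-1}$ do not contribute. So $\Phi$ is well defined.

Next, consider solutions of index $1-p$ over a generic relative $p$-cycle $z$. Over each $p$-simplex, they form a one-manifold. The boundary points over faces add up to $\Phi(\partial z)$. The other ends come from a single rigid Floer trajectory splitting off, and give $d\,\Phi(z)+\Phi(z)\,d$.

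Finally, take generic relative cycles of dimensions $p$ and $q$, joined by an edge of length $\infty$. By openness, we may change that length to a large finite $l$ without changing the class in $H_{p+q}(\cY_{p+q},\cY_{p+q-1})$. By compactness and the gluing theorem, for large $l$ the solutions of index $-p-q$ over the product family are regular. They correspond bijectively to pairs of solutions of indices $-p$ and $-q$ with matching limits. This gives the composition. The same argument, for one cycle and a loop, gives the partial trace.
\end{proof}

\subsection{Allowable chains}

\begin{proof}[Proof of Theorem \ref{th:main}]
Inside the normalized singular chain complex of $\cY$, define
\[
\cC_p=\{c\in C_p(\cY_p):\ \partial c\in C_{p-1}(\cY_{p-1})\}.
\]
This subcomplex is preserved by relabelling and by self-gluing. It is also closed under gluing, defined using the shuffle product. Indeed, for $c\in\cC_p$ and $c'\in\cC_q$, the chain $c\times c'$ lies in $\cY_{p+q}$, and its boundary $\partial c\times c'+c\times\partial c'$ lies in $\cY_{p+q-1}$.

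By definition,
\[
H_p(\cC)=\mathrm{image}\big(H_p(\cY_p)\to H_p(\cY_{p+1})\big).
\]
By Lemma \ref{th:filtration}, $H_p(\cY_p)\to H_p(\cY)$ is onto, and $H_p(\cY_{p+1})\to H_p(\cY)$ is injective. So all the maps in
\[
\cC\longrightarrow C_*(\cY)\longrightarrow C_*(\cD)\longrightarrow C_*(\cM)
\]
are quasi-isomorphisms. They are compatible with gluing and relabelling.

An element of $\cC_p$ has a class in $H_p(\cY_p,\cY_{p-1})$, so Proposition \ref{th:count} gives the action. It is equivariant, since counting does not depend on the numbering of the ends. For translation-invariant data on a strip or cylinder, all solutions are regular, and those of index $0$ are the constant ones. Such a point lies in $\cY_0$ and acts as the identity.
\end{proof}

\section{The closed-open string map}\label{sec:co}

\subsection{The Fukaya category}
Let $X_m$ ($m\ge2$) be the Fulton--MacPherson space of $m$ points in $\bC$. Let $X_{m,d}$ ($2m+d\ge2$) be that of $m$ points in the upper half-plane and $d$ ordered points on its boundary. In both cases, configurations are taken modulo translation and positive scaling. These compact manifolds with corners form the Swiss-cheese operad \cite{Vor}.

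A configuration defines a surface with one output, at infinity. Use the coordinates
\[
z=z_j-c\,e^{-2\pi(s+it)}\qquad\text{or}\qquad z=z_j-c\,e^{-\pi(s+it)}\qquad(c>0)
\]
on its cylindrical and strip-like ends, respectively. Then $\partial/\partial z$ is a framing, with weight $1$ on every cylindrical end and $\half$ on every strip-like end. These framings are compatible with gluing.

For each marking of the boundary by branes, choose Floer data on these families by the usual induction \cite[Section 9]{Sbook}. They are determined by gluing near the boundary of the moduli space. By Theorem \ref{th:framings}, they extend over its interior, within the component of $\cP(S)$ given by $\partial/\partial z$. The symmetric groups act freely, so the choices can be made equivariantly. Record each long neck as an edge, and absorb it on moving away from the boundary. This gives maps
\begin{equation}\label{eq:fm}
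X_m\longrightarrow\cY,\qquad X_{m,d}\longrightarrow\cY,
\end{equation}
which are compatible with gluing.

\begin{lemma}\label{th:fm}
Each map \eqref{eq:fm} is a weak equivalence onto the part of $\cY$ consisting of surfaces with the same topological type, branes and weights.
\end{lemma}

\begin{proof}
Write $X$ for the domain. Without framings, the moduli space of such surfaces is equivalent to $X\times(S^1)^m$, where the circles rotate the coordinates on the cylindrical inputs. Since the weight is $1$, a full rotation changes the framing by plus or minus the class dual to a loop around that input. These $m$ classes form a basis of $H^1(S_0,\partial S_0;\bZ)$. So the relevant part of $\cM$ is equivalent to $X\times\bR^m$.
\end{proof}

For $m\le1$, we also choose the data to be regular. If $p=\dim X_{m,d}$, then \eqref{eq:fm} takes $(X_{m,d},\partial X_{m,d})$ to $(\cY_p,\cY_{p-1})$. Choose singular fundamental chains by induction, so that the boundary of each is the sum of the products corresponding to its faces. Their images are elements
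\[
\mu_d\in\cC_{d-2}\quad(m=0,\ d\ge2),\qquad \iota_d\in\cC_d\quad(m=1,\ d\ge0).
\]
The operations $\Phi(\mu_d)$, together with the Floer differential, define the $A_\infty$-category $\cA$. The $\Phi(\iota_d)$ are the components of a chain map $\CO$. Removing a small collar from $X_{m,d}$ does not change its relative homology class, so these are the usual counts of rigid solutions.

To compare with \cite{S}, suppose that all the branes involved have a one-point label, and a geodesic as their arc. Seidel's connections on discs with at most one interior puncture are positive, by Lemma \ref{th:mw}. Their spaces have weakly contractible components, which form a torsor under $H^1(S_0,\partial S_0;\bZ)\cong\bZ^m$ \cite[Corollaries 3.3 and 3.7]{S}. By Proposition \ref{th:contractible}, their inclusions into ours are weak equivalences. We can therefore begin the induction with data of his kind, for those branes. This proves the last sentence of Theorem \ref{th:co}.

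\subsection{Braces}
For $m\ge2$, let $\cO(m)\subset\cC$ be the summand corresponding to $X_m$ under Lemma \ref{th:fm}. Let $\cO(1)$ be spanned by a formal identity. Then $\cO$ is a chain model for the non-unital $E_2$ operad, and it acts on $\CF^*(E,1)$.

Hochschild cochains of an $A_\infty$-category carry an action of the minimal operad $\Br$ of Kontsevich and Soibelman. Its generators act by the braces $\phi\{\phi_1,\dots,\phi_k\}$ and the products $\mu\{\phi_1,\dots,\phi_k\}$, the latter for $k\ge2$. It is another chain model for $E_2$ \cite{KS,KaS}. The homology of either operad is the Gerstenhaber operad, which is generated by the product and the bracket, and has dimension $m!$ in arity $m$ \cite{Coh}.

Following \cite{Wil,CW}, we express a morphism between algebras over these two models by means of a bimodule.

\begin{prop}\label{th:torsor}
There is a $(\Br,\cO)$-bimodule $\cB$ with a cycle $\iota\in\cB(1)$, such that acting on $\iota$ gives quasi-isomorphisms
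\[
\Br(m)\longrightarrow\cB(m)\longleftarrow\cO(m)\qquad(m\ge1).
\]
The induced isomorphism $H_*(\Br)\cong H_*(\cO)$ preserves the product and the bracket. Moreover, there is a map of bimodules
\[
\cB(m)\longrightarrow\Hom\big(\CF^*(E,1)^{\otimes m},\mathit{CC}^*(\cA,\cA)\big)
\]
which takes $\iota$ to $\CO$.
\end{prop}

\begin{proof}
Let $\cC(m;L_0,\dots,L_d)$ be the summand of $\cC$ corresponding to $X_{m,d}$ with the indicated branes. Define
\[
\cB(m)_*=\prod_{d\ge0}\ \prod_{L_0,\dots,L_d}\cC_{*+d}(m;L_0,\dots,L_d).
\]
Gluing along strip-like ends defines braces on $\cB$. Together with the $\mu_d$, they give a Hochschild differential, which we add to $\partial$, and a left action of $\Br$. The formulae are the same as for Hochschild cochains. Gluing into cylindrical inputs gives a right action of $\cO$, which commutes with the left action. The element $\iota=(\iota_d)$ is a cycle, and Theorem \ref{th:main} provides the map of bimodules.

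Filter $\cB(m)$ by $d$. This filtration is complete. By Lemma \ref{th:fm}, and by forgetting the boundary points, every factor has the homology $H$ of the configuration space of $m$ points in the plane. The first differential of the spectral sequence consists of the $d+2$ ways of gluing with $\mu_2$, each of which induces the identity on $H$. So the first page is the cochain complex, with coefficients in $H$, of the simplicial set of all tuples of branes. That simplicial set is contractible. It follows that for any brane $L$, the projection
\begin{equation}\label{eq:projection}
\cB(m)\longrightarrow\cC(m;L)
\end{equation}
is a quasi-isomorphism.

For $m\ge2$, the composition of \eqref{eq:projection} with the right action on $\iota$ corresponds to the inclusion of the face $X_{1,0}\times X_m\subset X_{m,0}$. That inclusion is a homotopy equivalence, so $\cO(m)\to\cB(m)$ is a quasi-isomorphism. The case $m=1$ holds because $X_{1,0}$ is a point.

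We can now define $\varphi:H_*(\Br)\to H_*(\cO)$ by
\[
a\cdot(\iota,\dots,\iota)=\iota\cdot\varphi(a).
\]
Since the two actions commute, $\varphi$ is a map of operads. Under \eqref{eq:projection}, the product of $\iota$ with itself goes to a point of $X_{2,0}$. The bracket goes to the sum of the two faces $X_{1,1}\times X_{1,0}$. The space $X_{2,0}$ is an annulus. Those two faces form one of its boundary circles, and $X_{1,0}\times X_2$ is the other. Hence $\varphi$ preserves the product and the bracket. It is therefore onto, and bijective by counting dimensions. This shows that $\Br(m)\to\cB(m)$ is a quasi-isomorphism.
\end{proof}

For $a\in H_*(\Br(m))$ and $x_1,\dots,x_m\in\HF^*(E,1)$, the proposition gives
\[
a\big(\CO(x_1),\dots,\CO(x_m)\big)=\CO\big(\varphi(a)(x_1,\dots,x_m)\big).
\]
Taking $a$ to be the product and the bracket shows that $\CO$ is a homomorphism of Gerstenhaber algebras. This completes the proof of Theorem \ref{th:co}.

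\begin{thebibliography}{99}
\bibitem{AGV} M.~Abouzaid, Y.~Groman and U.~Varolgunes. Framed $E_2$ structures in Floer theory. arXiv:2210.11027.
\bibitem{BV} J.~Boardman and R.~Vogt. \emph{Homotopy invariant algebraic structures on topological spaces}. Lecture Notes in Math.\ 347, Springer, 1973.
\bibitem{CW} R.~Campos and T.~Willwacher. Operadic torsors. arXiv:1412.3614.
\bibitem{Coh} F.~Cohen. The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$. In \emph{The homology of iterated loop spaces}, Lecture Notes in Math.\ 533, Springer, 1976.
\bibitem{FG} V.~Fock and A.~Goncharov. Moduli spaces of local systems and higher Teichm\"uller theory. \emph{Publ.\ Math.\ IH\'ES} 103:1--211, 2006.
\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende. Covariantly functorial wrapped Floer theory on Liouville sectors. \emph{Publ.\ Math.\ IH\'ES} 131:73--200, 2020.
\bibitem{Ghy} \'E.~Ghys. Rigidit\'e diff\'erentiable des groupes fuchsiens. \emph{Publ.\ Math.\ IH\'ES} 78:163--185, 1993.
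\bibitem{Gol} W.~Goldman. Topological components of spaces of representations. \emph{Invent.\ Math.} 93:557--607, 1988.
\bibitem{GM} M.~Goresky and R.~MacPherson. Intersection homology theory. \emph{Topology} 19:135--162, 1980.
\bibitem{HH} A.~Hirschi and K.~Hugtenburg. Open-closed Deligne--Mumford field theories: geometric foundations. arXiv:2501.04687.
\bibitem{KaS} R.~Kaufmann and R.~Schwell. Associahedra, cyclohedra and a topological solution to the $A_\infty$ Deligne conjecture. \emph{Adv.\ Math.} 223:2166--2199, 2010.
\bibitem{KS} M.~Kontsevich and Y.~Soibelman. Deformations of algebras over operads and the Deligne conjecture. In \emph{Conf\'erence Mosh\'e Flato 1999, Vol.~I}, Kluwer, 2000.
\bibitem{Lur} J.~Lurie. On the classification of topological field theories. In \emph{Current Developments in Mathematics 2008}, International Press, 2009.
\bibitem{MU} W.~Merry and I.~Uljarevi\'c. Maximum principles in symplectic homology. arXiv:1705.06108.
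\bibitem{Sbook} P.~Seidel. \emph{Fukaya categories and Picard--Lefschetz theory}. European Math.\ Soc., 2008.
\bibitem{S4} P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations.\ IV. arXiv:1709.06018.
\bibitem{S} P.~Seidel. Fukaya $A_\infty$-structures associated to Lefschetz fibrations.\ IV~1/2. arXiv:1802.09461.
\bibitem{Syl} Z.~Sylvan. On partially wrapped Fukaya categories. arXiv:1604.02540.
\bibitem{Vor} A.~Voronov. The Swiss-cheese operad. \emph{Contemp.\ Math.} 239:365--373, 1999.
\bibitem{Wil} T.~Willwacher. The homotopy braces formality morphism. arXiv:1109.3520.
\bibitem{Woo} J.~Wood. Bundles with totally disconnected structure group. \emph{Comment.\ Math.\ Helv.} 46:257--273, 1971.
\end{thebibliography}

\end{document}
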